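\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Lmd}{\Lambda}
\newcommand{\lmd}{\lambda}

\begin{document}

\title[Double choreographies from linear chains]{Spatial double choreographies from linear chains in the Newtonian $2n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct spatial double choreographies of the Newtonian $2n$-body problem with equal masses by minimizing the action under symmetric and topological constraints. First we settle the variational problem introduced by G.~Yu for two counter-rotating $n$-gons. For every $n\ge2$, and without monotone constraints, a minimizer exists if and only if the prescribed signs are not all equal, and every minimizer is collision-free.

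Second, we confirm for all but finitely many linear chains Yu's prediction that the $n$-gon can be replaced by a linear chain. The number of solutions given by the construction rises from at most $2^{[n/2]+1}$ to at least $(1-o(1))4^{n-3}$. The main new tool is a local deformation that removes a quadruple collision while respecting two sign constraints.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The motion of $N$ unit masses $m_0,\dots,m_{N-1}$ in $\rr^3$ under Newtonian attraction is governed by
\begin{equation}\label{eq:nbody}
\ddot q_i=\frac{\partial U}{\partial q_i}(q),\qquad U(q)=\sum_{i<j}\frac1{|q_i-q_j|}.
\end{equation}
Its solutions are the collision-free critical points of the action
$$\A_T(q)=\int_0^T\Big(\frac12\sum_i|\dot q_i|^2+U(q)\Big)\,dt .$$
A path with collisions may have finite action, so the main task in a variational existence proof is to show that the minimizer has none.

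Under symmetric constraints alone this is well understood, following the Hip-Hop \cite{CV00}, the Figure-Eight \cite{CM00} and the averaging method of \cite{Mc02,FT04}. Topological constraints restrict the available deformations, and minimizers can then collide \cite{Go77}. Collision-free minimizers under both kinds of constraints were found in \cite{FGN11,WZ16}, among others.

Yu \cite{Y17} used such constraints to prove the existence of the \emph{linear chains}, which had been observed numerically in \cite{CGMS02}. These are planar solutions in which $n$ masses follow one curve made of consecutive bubbles. There is one for each sign sequence $\xi\in\{\pm1\}^{n-1}$, and the constant sequences give the rotating $n$-gon. In \cite{Y18} he tangled two copies of the $n$-gon into a spatial \emph{double choreography}, that is, a periodic solution whose masses travel on two distinct loops. He predicted there that the construction should work for the linear chains as well. We know of no later work on this prediction.

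We begin with the symmetric constraints. Let $N=2n$, $n\ge2$ and $L=n/2$. Write $\R_x$ for the rotation by $\pi$ about the $x$-axis, and $\R_{xz}$, $\R_{yz}$ for the reflections in the $xz$- and $yz$-planes. Let $\Lmd$ be the space of $H^1$ loops of period $n$ with
\begin{equation}\label{eq:sym}
q_i(t)=q_0(t+i),\quad q_{n+i}(t)=\R_xq_i(t)\quad(0\le i<n),\qquad q_0(-t)=\R_{xz}q_0(t).
\end{equation}
Such a loop is determined by $q_0=(x,y,z)$ on $[0,L]$, and the only condition on this path is $y(0)=y(L)=0$. Let $\Lmd^*\subset\Lmd$ be the subspace where also
\begin{equation}\label{eq:sym2}
q_0(L-t)=\R_{yz}q_0(t).
\end{equation}
This is the loop space of \cite{Y18}. Both spaces are fixed sets of finite groups preserving the action. By Palais' principle \cite{Pa79}, a collision-free critical point in either of them solves \eqref{eq:nbody}.

\begin{dfn}
For $\om=(\om_j)_{j=0}^{[n/2]}\in\{\pm1\}^{[n/2]+1}$, let
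$$\Lmd^*_\om=\{q\in\Lmd^*:\ \om_jz(j/2)\ge0\text{ for }0\le j\le[n/2]\}.$$
\end{dfn}

The main theorem of \cite{Y18} gives a collision-free minimizer among those loops of $\Lmd^*_\om$ for which $x$ and $y$ are nondecreasing on $[0,n/4]$. It assumes that $\om$ is not constant and, for odd $n$, that $(\om_1,\dots,\om_{[n/2]})$ is not constant either. Our first result removes the last assumption and the monotone constraints.

\begin{thm}\label{thm:one}
Let $n\ge2$ and $\om\in\{\pm1\}^{[n/2]+1}$. Then $\A_n$ attains its infimum on $\Lmd^*_\om$ if and only if $\om$ is not constant. In that case every minimizer is a collision-free spatial double choreography with $\om_jz(j/2)>0$ for all $j$. After changing the signs of $x$ and $y$ if necessary, it satisfies
$$\dot x>0\ \text{ on }(0,n/4],\qquad \dot y>0\ \text{ on }[0,n/4).$$
\end{thm}

\begin{rem}
These minimizers obey Yu's monotone constraints, so Theorem \ref{thm:one} contains his theorem. The new sequences are $\pm(1,-1,\dots,-1)$ for odd $n$. They include the six-body problem, for which \cite{Y18} gives no solution.
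\end{rem}

To replace the $n$-gon by a linear chain we prescribe the signs of both $y$ and $z$.

\begin{dfn}
For $\xi,\eta\in\{\pm1\}^{n-1}$, let
$$\Lmd_{\xi,\eta}=\{q\in\Lmd:\ \xi_jy(j/2)\ge0,\ \eta_jz(j/2)\ge0\text{ for }1\le j\le n-1\}.$$
A \textbf{spatial double chain of type $(\xi,\eta)$} is a collision-free solution $q\in\Lmd_{\xi,\eta}$ of \eqref{eq:nbody} for which all these inequalities are strict and $\dot x\ne0$ on $(0,L)$.
\end{dfn}

The two loops of a spatial double chain meet the plane $x=x(1/2)$ in different pairs of vertices of a rectangle. Hence they are distinct and lie in no common plane. They project to the same curve in the $xy$-plane and run through it in opposite directions. This curve has the symmetry, monotonicity and signs of the linear chain $\xi$ of \cite{Y17}.

We call $\xi$ \emph{palindromic} if $\xi_j=\xi_{n-j}$ for all $j$. If $\xi$ and $\eta$ are palindromic, we put $\Lmd^*_{\xi,\eta}=\Lmd_{\xi,\eta}\cap\Lmd^*$. We write $r(\xi)$ for the length of the longest block of equal consecutive entries of $\xi$. The main result is the following.

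\begin{thm}\label{thm:two}
Let $\xi,\eta\in\{\pm1\}^{n-1}$ with $\eta$ not constant. Then $\A_n$ attains its infimum on $\Lmd_{\xi,\eta}$, and every minimizer with nonconstant $x$ is a spatial double chain of type $(\xi,\eta)$. Moreover, a spatial double chain of this type exists in each of the following cases:
\begin{enumerate}
\item[(a).] $\xi$ and $\eta$ are palindromic;
\item[(b).] $\xi$ is arbitrary and $r(\eta)<\dfrac{n}{625(\log n+6)^2}$;
\item[(c).] $\max\{r(\xi),r(\eta)\}<\dfrac{n}{11(\log n+6)^{1/3}}$.
\end{enumerate}
In case (a) every minimizer in $\Lmd^*_{\xi,\eta}$ is such a solution. In cases (b) and (c) every minimizer in $\Lmd_{\xi,\eta}$ is one.
\end{thm}

Two solutions are \emph{congruent} if they differ by an isometry of $\rr^3$, a relabeling, and an affine change of time with the corresponding rescaling of space.

\begin{cor}\label{cor:main}
(i). If $\xi\in\{\pm1\}^{n-1}$ is palindromic, or if $n\ge2.2\cdot10^5$, there is a spatial double chain of type $(\xi,\eta)$ for some $\eta$.

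(ii). As $n\to\infty$, a proportion $1-o(1)$ of all $4^{n-1}$ types is realized. There are at least $(1-o(1))4^{n-3}$ pairwise non-congruent spatial double chains.
\end{cor}

\begin{rem}
We do not prove Yu's prediction for every chain. Finitely many non-palindromic chains remain open, among them the three-body Figure-Eight. By Theorem \ref{thm:two}, the only possible obstruction for them is a minimizer lying in a plane $x=\mathrm{const}$. The constants in (b) and (c) are not optimized.
\end{rem}

Let us compare the proof with earlier work. In \cite{Y18} the monotonicity of both $x$ and $y$ leaves only binary collisions. For a general chain $y$ is not monotone, and four masses may collide at a moment when two signs are prescribed. Lemma \ref{lm:quad} removes such collisions. Its hard case is the regular tetrahedron, for which we exhibit paths of smaller Jacobi length. The second new point is to show that $x$ is not constant. In cases (b) and (c) no symmetry forces this, and we prove a quantitative instability of planar loops.

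Several ingredients are borrowed. The monotone rearrangement, and its use against binary collisions, come from \cite{Y17,Y18}. That minimality alone implies monotonicity was shown for simple choreographies in \cite{Y21}. The blow-up method is that of \cite{FT04}, and Lemma \ref{lm:bin} is a lemma of Marchal (see \cite{FGN11}). The use of Hardy's inequality at a collision follows \cite{BS08}; see also \cite{HPW26}. Related comparisons of Jacobi lengths appear in \cite{BTV13}. Proving non-planarity by a transversal second variation goes back to Chenciner \cite{C02}.

\textbf{Notations:}
\begin{itemize}
\item $[\cdot]$ is the integer part and $\log$ is the natural logarithm;
\item $w=(y,z)$, and points of $\rr^3$ are also written $(x,w)\in\rr\times\rr^2$;
\item $c$ denotes positive constants that may depend on the path considered.
\end{itemize}

\section{Deformation Lemmas Involving Binary and Quadruple Collisions}\label{sec:lemma}

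In this section $q\in H^1([0,\delta],\rr^{3N})$ has finite action and is a collision-free solution of \eqref{eq:nbody} on $(0,\delta]$. Let $\I$, with $|\I|\ge2$, be the set of all masses that occupy a given point at $t=0$. Let $\qf(t)$ be their configuration relative to their center of mass. We write $U_\I$ and $\A_{\I,T}$ for the potential and the action of this cluster alone. We use the Sundman--Sperling estimates in the following form \cite{Sp70}, \cite[Sections 6 and 7]{FT04}.

\begin{prop}\label{prop:blow}
Every sequence $\lmd\to0^+$ has a subsequence along which $\qf^\lmd(t)=\lmd^{-2/3}\qf(\lmd t)$ converges in $C^1_{loc}(0,\infty)$ to $\bar q(t)=t^{2/3}a$. Here $a$ is a collision-free configuration with $\nabla U_\I(a)=-\frac29a$.
\end{prop}

\begin{lm}\label{lm:dir}
Let $|\I|=2$, and let $D$ be the relative position of the two masses. Then $D/|D|$ has a limit $e_0$ as $t\to0^+$, and the component of $D$ orthogonal to $e_0$ is $O(t^2)$.
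\end{lm}

\begin{proof}
By Proposition \ref{prop:blow}, $|D|$ is comparable to $t^{2/3}$ and $\dot D=O(t^{-1/3})$. Since $\ddot D=-2D/|D|^3+O(1)$, the vector $D\times\dot D$ tends to $0$ and has derivative $O(t^{2/3})$. So it is $O(t^{5/3})$. Thus $D/|D|$ has derivative $O(t^{1/3})$, and $D/|D|=e_0+O(t^{4/3})$.
\end{proof}

In particular, no subsequence is needed for a binary collision. In general, fix a limit $\bar q$, and fix a linear space $X$ of centered configurations of the cluster that contains every $\qf(t)$.

\begin{dfn}
A point $e\in X$ is \textbf{favorable} if there are $T>0$ and $p\in H^1([0,T],X)$ with $p(0)=e$, $p(T)=\bar q(T)$ and $\A_{\I,T}(p)<\A_{\I,T}(\bar q)$.
\end{dfn}

\begin{lm}\label{lm:glue}
Let $e$ be favorable. For small $\lmd$ in the subsequence, $\qf$ can be changed on $[0,2\lmd T)$ into a path in $X$ that starts at $\lmd^{2/3}e$, so that the action of $q$ drops by at least $c\lmd^{1/3}$. The center of mass of $\I$ and the other masses are not moved.
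\end{lm}

\begin{proof}
Let $p^\lmd=p$ on $[0,T]$, and let
$$p^\lmd(t)=\qf^\lmd(t)+(2-t/T)\big(\bar q(T)-\qf^\lmd(T)\big)\quad\text{on }[T,2T].$$
On $[T,2T]$ both $p^\lmd$ and $\qf^\lmd$ converge to $\bar q$ in $C^1$. By Fatou's lemma, $\liminf\A_{\I,T}(\qf^\lmd)\ge\A_{\I,T}(\bar q)$. Hence $\A_{\I,2T}(p^\lmd)\le\A_{\I,2T}(\qf^\lmd)-c$ for small $\lmd$.

Replace $\qf(t)$ by $\lmd^{2/3}p^\lmd(t/\lmd)$ on $[0,2\lmd T]$. The action of the cluster drops by at least $c\lmd^{1/3}$. Its distance from the other masses stays bounded below, so the interaction with them changes by $O(\lmd)$.
\end{proof}

The same estimate shows that several clusters can be deformed at once, and that the gains add up.

To find favorable points we use the Jacobi length. Give $X$ the Euclidean norm or a constant multiple of it, and put $\hat a=a/|a|$ and $W=U_\I/U_\I(\hat a)$. For a piecewise $C^1$ curve $\gamma$ in $X$ let
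$$\ell(\gamma)=\frac12\int\sqrt{W(\gamma)}\,|d\gamma|.$$
The segment from $0$ to $R\hat a$ has $\ell=\sqrt R$. Define
$$\beta(e)=\sup\big\{\sqrt R-\ell(\gamma):\ R>0,\ \gamma\text{ joins }e\text{ to }R\hat a\big\}.$$
Clearly $\beta(\hat a)\ge1$ and $\beta(\varrho^2e)=\varrho\beta(e)$ for $\varrho>0$. Also $\beta(e')\ge\beta(e)-\ell(\gamma)$ whenever $\gamma$ joins $e'$ to $e$.

\begin{lm}\label{lm:cone}
(a). If $\beta(e)>0$, then $e$ is favorable.

(b). Let $e,e'$ be joined on the unit sphere of $X$ by a curve of length $2\psi$ on which $W\le\mu^2$. If $\beta(e)\ge\mu\cos\chi$ and $0<\chi<\pi-\psi$, then $\beta(e')\ge\mu\cos(\chi+\psi)$. In particular, if $e=\hat a$, $\mu=1$ and $\psi<\pi$, then $\beta(e')\ge\cos\psi$.
\end{lm}

\begin{proof}
(a). A curve traversed with zero energy has action $\int\sqrt{2U_\I}\,|d\gamma|$, which is a fixed multiple of $\ell$. The path $\bar q$ has zero energy. So there is a path from $e$ to some $\bar q(T_0)$, of some duration $T_1$, whose action is less than $\A_{\I,T_0}(\bar q)$.

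For large $S$, continue this path by $\bar q|_{[T_0,S]}$. Then continue by $\bar q|_{[S,2S]}$, linearly reparametrized to last $S+T_0-T_1$. The total duration is $2S$. The last piece has action $O(S^{1/3})$ and its duration is multiplied by $1+O(1/S)$. The reparametrization therefore costs $O(S^{-2/3})$, which is less than the gain for large $S$.

(b). Let $\gamma(\theta)$ be the given curve, parametrized by arc length. For curves of the form $\varrho^2\gamma(2\vartheta)$ we have $d\ell\le\mu\sqrt{d\varrho^2+\varrho^2d\vartheta^2}$. This is $\mu$ times the Euclidean length in a plane sector of angle $\psi$.

In this sector take the triangle $OAB$, where $O$ is the vertex, $A$ represents $e'$, $B$ lies on the ray of $e$, and the angle at $B$ is $\chi$. Then $|OB|=\sin(\chi+\psi)/\sin\chi$ and $|AB|=\sin\psi/\sin\chi$. Hence
$$\beta(e')\ge|OB|\,\mu\cos\chi-\mu|AB|=\mu\cos(\chi+\psi).$$
The last assertion follows by letting $\chi\to0$.
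\end{proof}

For two masses $W\equiv1$ on the unit sphere. An arc of a great circle therefore gives the following.

\begin{lm}\label{lm:bin}
If $|\I|=2$, every unit vector $e\in X$ other than $-\hat a$ is favorable.
\end{lm}

We now consider four masses at $(h,\pm w_1)$ and $(-h,\pm w_2)$. Put $u=(w_1+w_2)/2$ and $v=(w_1-w_2)/2$. The norm $(h^2+|u|^2+|v|^2)^{1/2}$ is half the Euclidean one, and
$$U_\I=\frac1{2|u+v|}+\frac1{2|u-v|}+\frac1{\sqrt{h^2+|v|^2}}+\frac1{\sqrt{h^2+|u|^2}}.$$
At the points of the unit sphere where $u\perp v$, this becomes
\begin{equation}\label{eq:V}
U_\I=(1-h^2)^{-1/2}+(1-|u|^2)^{-1/2}+(1-|v|^2)^{-1/2}.
\end{equation}

\begin{lm}\label{lm:quad}
Let $(\f,\g)$ be an orthonormal basis of $\rr^2$. Let $X$ be either the space of all $(h,u,v)$ or its subspace $X^*=\{v\in\rr\f,\ u\in\rr\g\}$. Then the quadrant
$$\mathcal C=\{h=0,\ v\in\rr_{\ge0}\f,\ u\in\rr_{\ge0}\g\}$$
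contains a favorable point.
\end{lm}

\begin{proof}
\emph{Case 1: $a$ is not a regular tetrahedron.} We show that $0$ is favorable. Put
$$(M\nu)_i=\sum_{j\ne i}\frac{\nu_i-\nu_j}{|a_i-a_j|^3},$$
so that $Ma=\frac29a$. Suppose that $a$ lies in a plane, and that $0\ne\nu\in X$ consists of vectors normal to this plane and satisfies $M\nu=\kappa\nu$. For $\varphi\in C_c^\infty(0,\infty)$, the second variation of the action at $\bar q$ in the direction $\varphi\nu$ is a positive multiple of
$$\int(\dot\varphi^2-\kappa t^{-2}\varphi^2)\,dt.$$
The constant $1/4$ in Hardy's inequality is sharp, so this is negative for some $\varphi$ if $\kappa>1/4$. It suffices to find such a $\nu$ with
\begin{equation}\label{eq:kappa}
\tfrac29\le\tfrac12(1+2^{-3/2})\kappa,
\end{equation}
since then $\kappa>0.32$.

Write $a=(h;w_1,w_2)$, with labels chosen so that $|w_1|\le|w_2|$. Set
$$A_i=|2w_i|^{-3},\quad P=(4h^2+|w_1-w_2|^2)^{-3/2},\quad Q=(4h^2+|w_1+w_2|^2)^{-3/2}.$$
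The operator $M$ multiplies the first coordinate by $2(P+Q)$. On the other two it acts by the matrix
$$\begin{pmatrix}2A_1+P+Q&Q-P\\Q-P&2A_2+P+Q\end{pmatrix}.$$

First let $h=0$. Take $\nu=(1;0,0)$, so that $\kappa=2(P+Q)$. Since $(Q-P)\,w_1\cdot w_2\le0$, the equation for $w_2$ gives $\frac29\le2A_2+P+Q$. By convexity,
$$P+Q\ge2(|w_1|^2+|w_2|^2)^{-3/2}\ge2^{5/2}A_2.$$
This proves \eqref{eq:kappa}.

Now let $h\ne0$, so that $\frac29=2(P+Q)$. If $w_1,w_2$ were independent, the equations would give $P=Q=A_1=A_2$, and $a$ would be a regular tetrahedron. So, exchanging the labels of $\pm w_2$ if needed, we have $w_i=\rho_ie$ with $|e|=1$ and $0<\rho_1\le\rho_2$. Then $P>Q$ and
$$2A_1=P+Q+(P-Q)\rho_2/\rho_1,\qquad 2A_2=P+Q+(P-Q)\rho_1/\rho_2.$$
The vector $\nu=(0;\rho_2e^\perp,-\rho_1e^\perp)$ is an eigenvector, with
$$\kappa=\tfrac29+(P-Q)(\rho_1/\rho_2+\rho_2/\rho_1)\ge4P.$$
Also $A_1\le P\rho_2/\rho_1$, so $P\ge(8\rho_1^2\rho_2)^{-1}\ge(4\rho_1\rho_2)^{-3/2}$. Hence
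$$Q^{-2/3}=P^{-2/3}+4\rho_1\rho_2\ge2P^{-2/3}.$$
That is, $Q\le2^{-3/2}P$, and \eqref{eq:kappa} follows. If $X=X^*$, then $u$ and $v$ are both parallel and orthogonal, so one of them vanishes and $\rho_1=\rho_2$. The vector $\nu$ moves only that one, along its permitted axis, so $\nu\in X^*$.

In the remaining cases $\hat a$ is a regular tetrahedron. This means that $u\perp v$ and $h^2=|u|^2=|v|^2=1/3$. Put $U_0=U_\I(\hat a)=3\sqrt{3/2}=3.6742\ldots$.

\emph{Case 2: $a$ is a regular tetrahedron and $X$ is the whole space.} A rotation about the $x$-axis by at most $\pi/2$ takes $\hat a$ to a point $a'$ at which $\sqrt3\,(v,u)$ is one of
$$\pm(\g,-\f),\qquad\pm(\f,-\g).$$
Which pair occurs depends on the orientation of $(v,u)$. Along this rotation $W=1$, and its length is at most $\frac\pi2\sqrt{2/3}$. By Lemma \ref{lm:cone},
$$\beta(a')\ge\cos\big(\tfrac\pi4\sqrt{2/3}\big)\ge1-\tfrac{\pi^2}{48}>0.794>\sqrt{5/8}.$$

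Let $b\in\mathcal C$ be the point with $v=\f/\sqrt2$ and $u=\g/\sqrt2$. It is orthogonal to $a'$. On the quarter circle $a'\cos\theta+b\sin\theta$ we have $u\perp v$. There each of $|h|,|u|,|v|$ is at most
$$\frac{\cos\theta}{\sqrt3}+\frac{\sin\theta}{\sqrt2}\le\sqrt{5/6}.$$
The function \eqref{eq:V} is convex in $(h^2,|u|^2,|v|^2)$. Under this bound it is therefore largest at $(\frac56,\frac16,0)$. So on the quarter circle
$$U_\I\le\sqrt6+\sqrt{6/5}+1<4.55<\tfrac54U_0.$$
Take $\mu^2=5/4$. Since $\beta(a')>\mu\cos\frac\pi4$, Lemma \ref{lm:cone} applies with some $\chi<\pi/4$ and $\psi=\pi/4$. It gives $\beta(b)>0$.

\emph{Case 3: $a$ is a regular tetrahedron and $X=X^*$.} Regard $u,v$ as real coordinates along $\g,\f$. For a suitable choice of signs, the meridian
$$\gamma(\phi)=(h,u,v)=\Big(\pm\frac{\cos\phi}{\sqrt2},\ \pm\frac{\cos\phi}{\sqrt2},\ \sin\phi\Big)$$
passes through $\hat a$ at $\phi=\phi_0$ or $\phi=-\phi_0$, where $\phi_0=\arcsin(1/\sqrt3)<0.616$. It ends at $\gamma(\pi/2)\in\mathcal C$. By \eqref{eq:V},
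$$U_\I(\gamma(\phi))=\frac1{\cos\phi}+2\big(1-\tfrac12\cos^2\phi\big)^{-1/2}.$$
This is convex in $\sin^2\phi$. For $|\phi|\le\pi/4$ it is therefore at most
$$\max\{1+2\sqrt2,\ \sqrt2+4/\sqrt3\}<1.042\,U_0.$$
Apply Lemma \ref{lm:cone} with $\mu^2=1.042$, $\chi=\arccos(1/\mu)<0.205$ and $\psi\le(\phi_0+\pi/4)/2<0.701$. We get
$$\beta(\gamma(\pi/4))\ge1.02\cos0.91>0.62.$$

On the rest of the meridian put $\sigma=\pi/2-\phi\in(0,\pi/4]$. The function $1/\sin\sigma-1/\sigma$ is increasing and is less than $0.15$ at $\pi/4$. Hence $U_\I\le1/\sigma+0.15+4/\sqrt3\le1/\sigma+5/2$. By the Cauchy--Schwarz inequality, this part of the meridian has
$$\ell\le\frac1{2\sqrt{U_0}}\int_0^{\pi/4}\sqrt{\frac1\sigma+\frac52}\,d\sigma\le\frac{\sqrt{\pi(1+5\pi/24)}}{2\sqrt{U_0}}<\frac{2.28}{3.83}<0.6.$$
So $\beta(\gamma(\pi/2))>0$.
\end{proof}

Reversing time gives the same results for collisions approached from the left.

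\section{Proof of Theorems \ref{thm:one} and \ref{thm:two}}\label{sec:proof}

On $\Lmd$ we have $\A_n=2n\A_{1/2}$, so we work with $\A=\A_{1/2}$. For $0\le k\le n-1$ and $t\in[0,1/2]$ put
$$s_k(t)=\begin{cases}k/2+t,&k\text{ even},\\(k+1)/2-t,&k\text{ odd},\end{cases}\qquad x_k=x(s_k),\quad w_k=\big((-1)^ky(s_k),z(s_k)\big).$$
Thus $s_k$ runs through $[k/2,(k+1)/2]$. By \eqref{eq:sym}, the $2n$ masses are at the points $(x_k,\pm w_k)$. We call these two masses the \emph{$k$-th pair}. The subscript $k$ on $x$ and $w$ always refers to pairs. With $r^\pm_{kl}=(|x_k-x_l|^2+|w_k\pm w_l|^2)^{1/2}$,
\begin{equation}\label{eq:A}
\A(q)=\int_0^L\Big(|\dot q_0|^2+\frac1{2|w|}\Big)ds+2\sum_{k<l}\sum_\pm\int_0^{1/2}\frac{dt}{r_{kl}^\pm}.
\end{equation}

We call the points $s=j/2$ \emph{nodes}. For $1\le j\le n-1$, the pairs $j-1$ and $j$ both reach the node $j/2$ at one of the times $0$ or $1/2$. They then occupy the points $(x,\pm y,\pm z)(j/2)$.

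Throughout, $\K$ is one of the classes $\Lmd^*_\om$, $\Lmd_{\xi,\eta}$ and $\Lmd^*_{\xi,\eta}$.

\begin{prop}\label{prop:exist}
$\A$ attains its infimum on $\K$ if and only if the signs prescribed for $z$ are not all equal.
\end{prop}

\begin{proof}
The class contains a collision-free loop. Take $x=s-L/2$, and let $w$ move on a circle through the prescribed open quadrants and half-axes, symmetrically about $L/2$ if $\K\subset\Lmd^*$. So the infimum is finite.

If the signs are not all equal, $z$ has a zero. We also have $y(0)=0$, and after a translation $x(L/2)=0$. So $\A$ controls the $H^1$ norm. Since $\K$ is weakly closed and $\A$ is weakly lower semicontinuous, a minimizer exists.

If the signs all equal $+1$, say, add a large constant to $z$. The loop stays in $\K$, and the action of each group of $n$ masses is unchanged. The positive interaction between the two groups tends to zero. So no loop is a minimizer.
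\end{proof}

From now on the signs are not all equal and $q$ is a minimizer in $\K$. The next lemma is proved in Section \ref{sec:app}.

\begin{lm}\label{lm:nondeg}
The function $x$ is not constant if $\K\subset\Lmd^*$, or if $\K=\Lmd_{\xi,\eta}$ and (b) or (c) of Theorem \ref{thm:two} holds. If $\K=\Lmd^*_\om$, then also $y\not\equiv0$.
\end{lm}

In the rest of this section we assume that $x$ is not constant.

\begin{lm}\label{lm:x}
After changing the sign of $x$ if necessary, $\dot x$ is bounded below almost everywhere on $(0,L)$ by a positive continuous function.
\end{lm}

\begin{proof}
Replace $x$ by $\tilde x(s)=\int_{L/2}^s|\dot x|$. This keeps the loop in $\K$, preserves the kinetic term and decreases no distance. So the new loop is also a minimizer. Put
$$G(s)=\int_0^{1/2}(\tilde x_{n-1}-\tilde x_0)\,\mathbf 1_{\{s_0(t)<s<s_{n-1}(t)\}}\,dt,$$
which is a continuous function.

For bounded $\varphi\ge0$ and small $\ep>0$, replace $|\dot x|$ by $|\dot x|+\ep\varphi$. Again no distance decreases. The square of $r^+_{0,n-1}$ increases by at least
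$$2\ep(\tilde x_{n-1}-\tilde x_0)\int_{s_0}^{s_{n-1}}\varphi.$$
As this distance is bounded, the potential term drops by at least $c\ep\int G\varphi$. Minimality gives $2\int|\dot x|\varphi\ge c\int G\varphi$. Hence $|\dot x|\ge cG$ almost everywhere. If $\K\subset\Lmd^*$, we use only $\varphi$ symmetric about $L/2$. The conclusion is the same because $|\dot x|$ is symmetric.

Suppose that $G(s)=0$ for some $s\in(0,L)$. If $n$ is even, then $[s_0,s_{n-1}]=[t,L-t]$, and letting $t\to0$ shows that $\tilde x$ is constant. If $n$ is odd, then $[s_0,s_{n-1}]=[t,L-\frac12+t]$, and $\tilde x$ is constant on $[0,L-\frac12]$ or on $[\frac12,L]$. These intervals overlap, and $G$ vanishes on the overlap because $|\dot x|\ge cG$. So $\tilde x$ is constant on both. Both cases contradict our assumption. Thus $G>0$ on $(0,L)$.

Finally, the rearrangement did not lower the action. So $|x_{n-1}-x_0|=\tilde x_{n-1}-\tilde x_0$ for all $t$, and $\dot x$ has one sign on each $[s_0(t),s_{n-1}(t)]$. Since $\dot x\ne0$ almost everywhere, it has one sign on $(0,L)$.
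\end{proof}

\begin{lm}\label{lm:y}
Let $\K=\Lmd^*_\om$. After changing the sign of $y$ if necessary,
$$\dot y(s)\ge c\int_s^{L/2}y>0\quad\text{for almost every }s\in(0,L/2).$$
In particular $y>0$ on $(0,L)$, and $y(s)\ge cs$ near $0$.
\end{lm}

\begin{proof}
Replace $y$ by $\tilde y(s)=\int_0^s|\dot y|$ on $[0,L/2]$, extended by \eqref{eq:sym2}. Since $|\tilde y(s)\pm\tilde y(s')|\ge|y(s)\pm y(s')|$, no distance decreases. The term $\int ds/(2|w|)$ would decrease unless $|y|=\tilde y$. So $y$ is monotone on $[0,L/2]$, say nondecreasing. By Lemma \ref{lm:nondeg}, $y(L/2)>0$.

Now add $\ep\varphi\ge0$ to $\dot y$ on $[0,L/2]$ and extend symmetrically. No distance decreases, and $\int ds/(2|w|)$ drops by at least
$$c\ep\int_0^{L/2}y(s)\int_0^s\varphi(s')\,ds'\,ds.$$
The inequality follows as in Lemma \ref{lm:x}.
\end{proof}

The topological constraints involve only the times $0$ and $1/2$. So $q$ solves \eqref{eq:nbody} on every collision-free subinterval of $(0,1/2)$. Each deformation below is copied by $\R_x$, and also by \eqref{eq:sym2} when $\K\subset\Lmd^*$.

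\begin{lm}\label{lm:int}
$q$ has no collision for $t\in(0,1/2)$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:x}, different pairs have different $x$-coordinates for $0<t<1/2$. So a collision means that $w_k(t_0)=0$ for some $k$.

We first show that such a zero is isolated. Let $J$ be a short open interval with $t_0$ as an endpoint and with $1/4\notin J$. On $J$, the path $w_k$ minimizes with fixed ends a functional
$$\int\Big(|\dot w_k|^2+\frac1{2|w_k|}+F(t,w_k)\Big)dt.$$
Here $F$ is smooth in $w_k$ with bounded derivatives, because the other pairs are separated from this one in $x$. The variations $w_k(t+\ep\varphi(t))$ show that
$$H=|\dot w_k|^2-\frac1{2|w_k|}$$
has distributional derivative $\nabla F\cdot\dot w_k\in L^2$. So $H$ is bounded on $J$. Where $w_k\neq0$ is small,
$$\frac{d^2}{dt^2}|w_k|^2=2H+\frac1{2|w_k|}+O(|w_k|)>0.$$
The zeros of $w_k$ have measure zero. Two of them close to $t_0$ in $J$ would therefore enclose a positive local maximum of $|w_k|^2$, which is impossible. Hence all collision times in $(0,1/2)$ are isolated.

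Now apply Section \ref{sec:lemma} to the $k$-th pair on both sides of $t_0$, with $X$ the plane of the variable $w_k$. Choose a unit vector $e\in X$ opposite to neither of the two limiting directions. By Lemmas \ref{lm:bin} and \ref{lm:glue}, used with the same $\lmd$ on both sides, we can lower the action. If $\K\subset\Lmd^*$ and $s_k(t_0)=L/2$, the two sides are images of each other under \eqref{eq:sym2}, and we deform one side and reflect it. The nodes are not touched, so the new loop is in $\K$. This is a contradiction.
\end{proof}

\begin{lm}\label{lm:bdry}
$q$ has no collision at $t=0$ or $t=1/2$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:x}, the colliding masses belong to a single node $j/2$. By Lemma \ref{lm:int}, Section \ref{sec:lemma} applies. Let $\tau$ be the time measured from the collision. In each case we find a favorable point that is compatible with the constraints at the node. Lemma \ref{lm:glue} then gives a contradiction.

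\emph{Case 1: $j\in\{0,n\}$ and $z(j/2)=0$.} The two masses of an end pair collide. Let $X$ be the plane of the variable $w$. The symmetry requires the new starting point to lie on the $z$-axis. By Lemma \ref{lm:bin}, at least one of the two unit vectors of this axis is favorable. This is enough unless $\K=\Lmd^*_\om$, where the sign is prescribed. In that class $|y|\ge c\tau$ by Lemma \ref{lm:y}. By Lemma \ref{lm:dir}, the limiting direction is then not along the $z$-axis, so both unit vectors are favorable.

\emph{Case 2: $1\le j\le n-1$ and exactly one of $y(j/2)$, $z(j/2)$ vanishes.} There are two binary collisions, exchanged by $\R_x$. Each involves one mass of pair $j-1$ and one of pair $j$. Let $D$ be the relative position in one of them. The constraints hold after the deformation provided $D(0)$ lies on the prescribed half of the axis of the vanishing coordinate.

We take $X=\rr^3$, with one exception. If $\K\subset\Lmd^*$ and $j=n/2$, then \eqref{eq:sym2} confines $D$ to the plane spanned by that axis and the $x$-axis, and $X$ is this plane. By Lemma \ref{lm:x}, the $x$-component of $D$ has absolute value
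$$x(j/2+\tau)-x(j/2-\tau)\ge c\tau.$$
By Lemma \ref{lm:dir}, the limiting direction has a nonzero $x$-component. So the required unit vector is favorable by Lemma \ref{lm:bin}.

\emph{Case 3: $1\le j\le n-1$ and $y(j/2)=z(j/2)=0$.} By Lemma \ref{lm:y}, this does not occur in $\Lmd^*_\om$. Relative to their center of mass, the four colliding masses have the form $(h,\pm w_1)$, $(-h,\pm w_2)$ of Lemma \ref{lm:quad}. Here $w_1$ denotes the vector of the pair with even index, and $w_2$ that of the pair with odd index. At the node, the symmetry requires
$$h=0,\qquad v=(y(j/2),0),\qquad u=(0,z(j/2)).$$
So the permitted starting points form the quadrant $\mathcal C$ with $\f=(\xi_j,0)$ and $\g=(0,\eta_j)$. If $\K\subset\Lmd^*$ and $j=n/2$, then \eqref{eq:sym2} confines the cluster to $X^*$. Otherwise $X$ is the whole space. In both situations Lemma \ref{lm:quad} gives a favorable point in $\mathcal C$.
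\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two}]
Existence and non-existence of minimizers follow from Proposition \ref{prop:exist}. A minimizer with nonconstant $x$ is collision-free by Lemmas \ref{lm:int} and \ref{lm:bdry}. Equality in a topological constraint would be a collision, so all the constraints are strict. The minimizer is therefore a critical point in $\Lmd$ or $\Lmd^*$, and hence a smooth solution of \eqref{eq:nbody}.

Lemmas \ref{lm:x} and \ref{lm:y} give the assertions on $\dot x$ and $\dot y$. The two loops are distinct and not coplanar, as explained in Section \ref{sec:intro}. Finally, Lemma \ref{lm:nondeg} shows that $x$ is nonconstant in Theorem \ref{thm:one} and in cases (a)--(c) of Theorem \ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i). For $n\le3$ a palindromic $\xi$ is constant, and Theorem \ref{thm:one} applies. For palindromic $\xi$ and $n\ge4$, use case (a) with $\eta=(1,-1,\dots,-1,1)$. For $n\ge2.2\cdot10^5$ we have $n>625(\log n+6)^2$, so case (b) applies to an alternating $\eta$.

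(ii). The proportion of $\eta$ with $r(\eta)\ge R$ is at most $n2^{1-R}$. So (b) holds for a proportion $1-o(1)$ of the types. It remains to show that a congruence class contains double chains of at most $16$ types.

Fix a double chain $q$. Every mass has minimal period $n$, so no rescaling can occur. A congruent double chain is thus obtained by choosing a mass, a time origin $\tau$, a direction of time and an orthonormal frame. By \eqref{eq:sym} we may keep the mass $m_0$ and the direction of time.

Let $\mathcal T\subset\rr/n\zz$ be the set of possible origins; it contains $0$. For $\tau,\tau'\in\mathcal T$, the time-reversing symmetry at $\tau'$ shows that the same types are available at $\tau$ and at $2\tau'-\tau$. So only the class of $\tau$ modulo the group $\mathcal G$ generated by $2\mathcal T$ matters. Each time shift in $\mathcal G$ is realized by an isometry and a relabeling. If $\mathcal G$ were dense, the mutual distances would be constant. This is impossible, because rigid solutions in $\rr^3$ are planar \cite{Wi41}. So $\mathcal G$ is finite. As $2\mathcal T\subset\mathcal G$, there are at most two classes.

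Given $\tau$, the $y$-direction is that of $q_0(\tau+t)-q_0(\tau-t)$. The mass that plays the role of $m_n$ lies on the second loop and is mirror symmetric about the time $\tau$. Two such masses differ by a time shift $i$ with $2i\equiv0\pmod n$, so there are at most two. The midpoint of this mass and $m_0$ traces the $x$-axis. The frame is now fixed up to signs, and only the signs of $y$ and $z$ affect the type. This gives at most $2\cdot2\cdot4=16$ types.
\end{proof}

\section{Appendix}\label{sec:app}

Here we prove Lemma \ref{lm:nondeg}. We start from a stability inequality that is valid even if the minimizer has collisions.

\begin{lm}\label{lm:stab}
Let $q$ be a minimizer in $\K$ for which $x$ or $y$ is constant. Suppose that adding $\ep\phi$ to this coordinate of $q_0$ keeps the loop in $\K$ for all $\ep>0$. Let $\ep\phi_i$ be the resulting displacement of $m_i$. Then
$$\sum_{i<i'}\int_0^{1/2}\frac{(\phi_i-\phi_{i'})^2}{|q_i-q_{i'}|^3}\,dt\le2\int_0^L\dot\phi^2\,ds .$$
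In particular, two masses cannot collide at a time when $\phi_i\ne\phi_{i'}$.
\end{lm}

\begin{proof}
The kinetic term increases by $\ep^2\int\dot\phi^2$. Each distance $d$ becomes $(d^2+\ep^2(\phi_i-\phi_{i'})^2)^{1/2}$. Divide the minimality inequality by $\ep^2$ and apply Fatou's lemma.

For the last assertion, note that an $H^1$ path colliding at $t_*$ has $|q_i-q_{i'}|=O(|t-t_*|^{1/2})$. The integral on the left would then diverge.
\end{proof}

\begin{lm}\label{lm:B1}
If $\K\subset\Lmd^*$, then $x$ is not constant. If $\K=\Lmd^*_\om$, then $y\not\equiv0$.
\end{lm}

\begin{proof}
Suppose that $x$ is constant, and take $\phi(s)=s-L/2$ on $[0,L]$. We have $w(L-s)=w(s)$ and $y(0)=0$. So $w_0=w_{n-1}$ at $t=0$ if $n$ is even, and at $t=1/4$ if $n$ is odd. At that time $s_{n-1}-s_0\ge1$. This contradicts Lemma \ref{lm:stab}.

Suppose that $\K=\Lmd^*_\om$ and $y\equiv0$, and take $\phi(s)=\sin(\pi s/L)$. At $t=1/2$ the masses $m_0$ and $m_{n-1}$ are at $q_0(1/2)$ and $q_0(-1/2)$, so they collide. Their displacements are $\pm\ep\phi(1/2)\ne0$. This again contradicts Lemma \ref{lm:stab}.
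\end{proof}

\begin{rem}
The second collision takes place within one group of $n$ masses, whatever $\om$ and the parity of $n$ are. This is why the additional hypothesis of \cite{Y18} for odd $n$ can be dropped.
\end{rem}

\begin{lm}\label{lm:B2}
If $\K=\Lmd_{\xi,\eta}$ and (b) or (c) of Theorem \ref{thm:two} holds, then $x$ is not constant.
\end{lm}

\begin{proof}
Suppose that $x$ is constant, and put $E=\int_0^L|\dot w|^2$. We obtain incompatible upper and lower bounds for $E$.

\emph{Step 1: an upper bound.} The class is invariant under dilations, so the potential part of $\A(q)$ is $2E$. Thus $\A(q)=3E$.

Consider a test loop with $x=s$, in which $w$ moves on the circle of radius $1/(2\pi)$ with speed at most $1$. We choose $w$ on the $z$-axis at $s=0$ and $s=L$, and in the direction $(\xi_j,\eta_j)$ at $s=j/2$. The kinetic part of \eqref{eq:A} is at most $n$. The potential part splits into three pieces.
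\begin{itemize}
\item The term $\int ds/(2|w|)$ is at most $2n$.
\item At time distance $\tau$ from their common node, two adjacent pairs satisfy
$$r^\pm_{k,k+1}\ge\max\Big\{2\tau,\ \frac1{\sqrt2\,\pi}-2\tau\Big\}>\frac19.$$
Adjacent pairs therefore contribute at most $18n$.
\item For $l-k\ge2$ we have $r^\pm_{kl}\ge(l-k-1)/2$. These pairs contribute at most $4n(1+\log n)$.
\end{itemize}
So the potential part is at most $\Pi=4n(\log n+6)$. Optimizing over dilations of the test loop gives $3E\le3(n\Pi^2/4)^{1/3}$. That is,
\begin{equation}\label{eq:up}
E^{3/2}\le2n^{3/2}(\log n+6).
\end{equation}

\emph{Step 2: stability.} Apply Lemma \ref{lm:stab} with $\phi(s)=s$ on $[0,L]$, and keep only the pairs $k$ and $l=k+2j$. For these $s_l-s_k=j$, and the values of $s_k$ cover $[0,L-j]$. We get
\begin{equation}\label{eq:stab}
L\ge\sum_{1\le j<L}j^2\int_0^{L-j}\sum_\pm\frac{ds}{|w(s+j)\pm w(s)|^3}.
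\end{equation}

Let $r\ge r(\eta)$ be an integer. The zeros of $z$ cut $[0,L]$ into intervals of length at most $(r+1)/2\le r$. Each of them has a zero of $z$ as an endpoint. By Wirtinger's inequality,
\begin{equation}\label{eq:wirt}
\int_0^Lz^2\le\frac{4r^2}{\pi^2}\int_0^L\dot z^2\le\frac{r^2}2\int_0^L\dot z^2 .
\end{equation}
The same holds for $y$ if $r\ge r(\xi)$.

\emph{Step 3: case (b).} Let $r=r(\eta)$, so that $r\le n/1000$. Fix an integer $j$ with $r\le j\le L-2r$, and put
$$g(s)=|y(s+j)|-|y(s)|.$$
Since $y(0)=y(L)=0$, we have $g(0)\ge0\ge g(L-j)$. So there is an interval $J\subset[0,L-j]$ of length $r$ with a zero of $g$ as an endpoint. The intervals $J$ and $J+j$ do not overlap. By Wirtinger's inequality and \eqref{eq:wirt},
$$\int_Jg^2\le\frac{r^2}2\int_J\dot g^2\le r^2\int_0^L\dot y^2,\qquad\int_J\big(|z(s)|+|z(s+j)|\big)^2ds\le r^2\int_0^L\dot z^2 .$$

Let $d(s)=\min_\pm|w(s+j)\pm w(s)|$. Then $d^2\le g^2+(|z(s)|+|z(s+j)|)^2$, so $\int_Jd^2\le r^2E$. Jensen's inequality gives $\int_Jd^{-3}\ge r^{-1/2}E^{-3/2}$. The sum of $j^2$ over our range is at least
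$$\tfrac13\big((L-3r)^3-r^3\big)\ge0.04\,n^3.$$
Hence \eqref{eq:stab} gives $E^{3/2}\ge0.08\,n^2/\sqrt r$. With \eqref{eq:up} this yields $\sqrt{n/r}\le25(\log n+6)$, contrary to (b).

\emph{Step 4: case (c).} Let $r=\max\{r(\xi),r(\eta)\}$. Condition (c) forces $L\ge10$. Put $\Sigma(s)=|w(s)|^2+|w(s+j)|^2$. By convexity, the integrand in \eqref{eq:stab} is at least $2\Sigma^{-3/2}$. By \eqref{eq:wirt} for $y$ and $z$, we have $\int_0^{L-j}\Sigma\le r^2E$. Jensen's inequality gives
$$L\ge2(r^2E)^{-3/2}\sum_{1\le j<L}j^2(L-j)^{5/2}.$$

The function $s^2(L-s)^{5/2}$ is unimodal on $[0,L]$. So the sum is at least its integral minus its maximum, which exceeds
$$0.023L^{11/2}-0.046L^{9/2}\ge0.018L^{11/2}.$$
Thus $E^{3/2}\ge0.036L^{9/2}/r^3$. With \eqref{eq:up} this yields $(n/r)^3\le1260(\log n+6)$. Since $1260<11^3$, this contradicts (c).
\end{proof}

Lemmas \ref{lm:B1} and \ref{lm:B2} together prove Lemma \ref{lm:nondeg}.

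\begin{thebibliography}{99}

\bibitem{BS08} V. Barutello and S. Secchi, Morse index properties of colliding solutions to the $N$-body problem, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 539--565.

\bibitem{BTV13} V. Barutello, S. Terracini and G. Verzini, Entire minimal parabolic trajectories: the planar anisotropic Kepler problem, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 583--609.

\bibitem{C02} A. Chenciner, Simple non-planar periodic solutions of the $n$-body problem, in \emph{Proceedings of the NDDS Conference}, Kyoto, 2002.

\bibitem{CGMS02} A. Chenciner, J. Gerver, R. Montgomery and C. Sim\'o, Simple choreographic motions of $N$ bodies: a preliminary study, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002.

\bibitem{CM00} A. Chenciner and R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, \emph{Ann. of Math.} 152 (2000), 881--901.

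\bibitem{CV00} A. Chenciner and A. Venturelli, Minima de l'int\'egrale d'action du probl\`eme newtonien de 4 corps de masses \'egales dans $\rr^3$: orbites ``hip-hop'', \emph{Celestial Mech. Dynam. Astronom.} 77 (2000), 139--152.

\bibitem{FT04} D. L. Ferrario and S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem, \emph{Invent. Math.} 155 (2004), 305--362.

\bibitem{FGN11} G. Fusco, G. F. Gronchi and P. Negrini, Platonic polyhedra, topological constraints and periodic solutions of the classical $N$-body problem, \emph{Invent. Math.} 185 (2011), 283--332.

\bibitem{Go77} W. B. Gordon, A minimizing property of Keplerian orbits, \emph{Amer. J. Math.} 99 (1977), 961--971.

\bibitem{HPW26} X. Hu, A. Portaluri and L. Wu, Partial collisions and Morse index in the gravitational $N$-body problem, arXiv:2612.03843.

\bibitem{Mc02} C. Marchal, How the method of minimization of action avoids singularities, \emph{Celestial Mech. Dynam. Astronom.} 83 (2002), 325--353.

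\bibitem{Pa79} R. S. Palais, The principle of symmetric criticality, \emph{Comm. Math. Phys.} 69 (1979), 19--30.

\bibitem{Sp70} H. J. Sperling, On the real singularities of the $N$-body problem, \emph{J. Reine Angew. Math.} 245 (1970), 15--40.

\bibitem{WZ16} Z. Wang and S. Zhang, New periodic solutions for Newtonian $n$-body problems with dihedral group symmetry and topological constraints, \emph{Arch. Ration. Mech. Anal.} 219 (2016), 1185--1206.

\bibitem{Wi41} A. Wintner, \emph{The Analytical Foundations of Celestial Mechanics}, Princeton University Press, 1941.

\bibitem{Y17} G. Yu, Simple choreographies of the planar Newtonian $N$-body problem, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 901--935.

\bibitem{Y18} G. Yu, Spatial double choreographies of the Newtonian $2n$-body problem, arXiv:1608.07956.

\bibitem{Y21} G. Yu, Connecting planar linear chains in the spatial $N$-body problem, arXiv:1711.05071.

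\end{thebibliography}

\end{document}
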